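\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle\!\langle #1 |}
\newcommand{\bbone}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbb{X}}
\newcommand{\allone}{\mathbb{J}}
\newcommand{\adv}{\mathrm{Adv}}
\newcommand{\advstar}{\mathrm{Adv}^\star}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\dt}{\mathrm{dt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

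\title{A universal quantum query algorithm\\ with optimal error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adversary bound determines the quantum query complexity of a function up to a constant factor, both in discrete and in continuous time. The universal algorithms behind this result have an error that decays as the inverse of the running time. Smaller errors are then reached by amplification, which loses a constant factor in the exponent. In this work, we determine the optimal exponent. We show that every Boolean function with adversary bound $A$ can be computed with error $\eps$ in continuous time $(\frac12+o(1))A\ln(1/\eps)$, and with $(\frac12+o(1))(A+2)\ln(1/\eps)$ discrete queries. The constant $\frac12$ is optimal in both models, and it is attained by composing gap majority with any nonconstant Boolean function. The algorithm extends to the estimation of real-valued functions. It rests on two ideas from mathematical physics. A mass term gives the quantum walk of the adversary bound a true spectral gap, and spectral averaging over rank-one perturbations reads the answer off this gap.
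\end{abstract}

\section{Introduction}

The adversary method began as a technique for proving lower bounds on quantum query complexity~\cite{Amb02,HLS07}. Reichardt~\cite{Rei09,Rei11} showed that its general form is tight for Boolean functions, by turning any solution of the dual semidefinite program into an algorithm. Lee et al.~\cite{LMRSS11} extended this to the conversion of states with Gram matrix $\rho$ into states with Gram matrix $\sigma$. Brandeho and Roland~\cite{BR14} then gave a universal adiabatic algorithm in the continuous-time model, which proves
\begin{equation}\label{eq:BR}
Q^\ct_\eps(\rho,\sigma)=O\big(\advstar(\rho,\sigma)/\eps\big).
\end{equation}
Belovs and Yolcu~\cite{BY23} obtained the same bound in discrete time by reusing a catalyst, a construction that led to the theory of transducers~\cite{BJY24}.

For arbitrary state conversion problems, the order of~\eqref{eq:BR} cannot be improved~\cite{BY23}. The situation is different for function evaluation, where the answer can be amplified. The best general bound known to us is
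\begin{equation}\label{eq:old}
Q_\eps(f)=O\big(\adv(f)\log(1/\eps)\big).
\end{equation}
It is obtained by running a universal algorithm with constant error, and then applying majority voting or quantum signal processing (see~\cite{BJ26} for an overview). The dependence on each parameter is optimal~\cite{HLS07,BCWZ99}. However, this two-stage procedure does not tell us at which rate the error can be made to decay. Exact constants are known for Las Vegas complexity~\cite{BY23,BJ26}, but this measure counts queries in expectation and does not limit the running time.

Several recent works obtain exponentially small errors directly from a catalyst, each under an additional hypothesis. Chen et al.~\cite{CGWZ26} treat Hamiltonian simulation. An et al.~\cite{ADS26} assume a bound on the resolvent of the transducer. Ben-David and Ebtehaj~\cite{BE26} assume that the target Gram matrix dominates a multiple of that of the catalyst. The obstacle in general is that a solution of the adversary bound only guarantees an \emph{effective} spectral gap~\cite{Rei09,LMRSS11}: eigenvalues close to zero may exist, although they carry little weight. True gaps were known for special families such as formulas~\cite{RS12}, while the analysis of~\cite{BR14} needs an adiabatic theorem without a gap condition.

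In this article, we remove this obstacle and find the optimal form of~\eqref{eq:old}. Let $s_\eps>0$ be the solution of $(s/\sinh s)^2=\eps$, so that
\[
s_\eps=\tfrac12\ln\tfrac1\eps+\ln\ln\tfrac1\eps+o(1)\qquad(\eps\to0).
\]
We prove that for every partial or total Boolean function $f$ and every $\eps\in(0,1)$,
\[
Q^\ct_\eps(f)\le \adv(f)\,s_\eps
\qquad\text{and}\qquad
Q^\dt_\eps(f)\le\big\lceil(\adv(f)+2)\,s_\eps\big\rceil .
\]
The error therefore decays essentially as $e^{-2T/\adv(f)}$ with the running time $T$. We also prove a matching lower bound, so that in both models
\[
\sup\big\{Q_\eps(f):\adv(f)\le A\big\}=\big(\tfrac12+o(1)\big)\,A\ln\tfrac1\eps
\qquad(A\to\infty,\ \eps\to0).
\]
For gap majority alone, this rate is that of the best polynomial approximation of the sign function~\cite{EY07}. What is new is that no function with the same adversary bound is asymptotically harder. The upper bound is a special case of a theorem on estimating real-valued functions. It also gives a coherent algorithm for functions with any output set, within a factor $2$ of the optimal constant. Our algorithm does not apply to arbitrary state conversion, and it is not adiabatic, as its driver Hamiltonian uses short pulses.

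The algorithm combines ingredients that are known separately. The initial walk is a transducer in the sense of~\cite{BY23,BJY24}. We couple it to its inverse through the mass term of the Dirac quantum walk~\cite{Mey96}. We then use the rank-one perturbations of Clark~\cite{Cla72} and the averaging formula of Aleksandrov~\cite{Ale87}. Window functions~\cite{Sar89,IH09} and the simultaneous use of forward and backward steps~\cite{BMPW24} are familiar from phase estimation and Hamiltonian simulation, and a counter also appears in the purifier of~\cite{BJ26}. The main new step is Item~\textbf{5} of Proposition~\ref{prop:all}, which shows that the perturbed walk is gapped whenever the perturbation encodes a wrong answer.

The article is organized as follows. Section~\ref{sect:prelim} collects preliminaries on query complexity, adversary bounds and spectral averaging. Section~\ref{sect:lower} proves the lower bound (Theorem~\ref{thm:lower}). Section~\ref{sect:algo} presents the algorithm \textbf{GapEstimate}, proves the upper bound (Theorem~\ref{thm:main}) and derives the optimal constant. Two lemmas on trigonometric polynomials are proved in Appendix~\ref{sect:app}.

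\section{Preliminaries}\label{sect:prelim}

\subsection{Definitions}

Inputs are strings $x\in\X\subseteq\{0,1\}^n$, and Boolean functions take values $\pm1$. Larger input alphabets are discussed at the end of Section~\ref{sect:algo}. We write $\circ$ for the entrywise product, $\allone$ for the all-one matrix, and $X,Y,Z$ for the Pauli matrices. A \emph{reflection} is a Hermitian unitary. The matrix $\Delta_j$ has entries $(\Delta_j)_{x,y}=1-\delta_{x_j,y_j}$.

\begin{dfn}[Filtered $\gamma_2$ norm \cite{LMRSS11}]\label{def:gamma}
For a matrix $M$ indexed by $\X$, the norm $\gamma_2(M|\Delta)$ is the least $W$ for which there are vectors $\ket{u_{x,j}},\ket{v_{x,j}}$ satisfying, for all $x,y$,
\[
M_{x,y}=\sum_{j:x_j\ne y_j}\braket{u_{x,j}}{v_{y,j}},\qquad
\sum_j\|u_{x,j}\|^2\le W,\qquad \sum_j\|v_{y,j}\|^2\le W .
\]
By duality~\cite{LMRSS11}, it equals the maximum of $\|\Gamma\circ M\|$ over all $\Gamma$ with $\|\Gamma\circ\Delta_j\|\le1$ for every $j$.
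\end{dfn}

Taking tensor products of vectors gives the following standard fact.

\begin{lem}\label{lem:tensor}
If $N_{x,y}=\braket{a_x}{b_y}$ with $\|a_x\|^2,\|b_y\|^2\le c$ for all $x,y$, then $\gamma_2(M\circ N|\Delta)\le c\,\gamma_2(M|\Delta)$.
\end{lem}

\subsection{Quantum query complexity}

In the discrete-time model ($\dt$), an algorithm alternates input-independent unitaries with the oracle $\ket{j,b}\mapsto(-1)^{bx_j}\ket{j,b}$. This is the usual bit oracle, written in the Hadamard basis. The cost is the number of oracle calls.

In the continuous-time model ($\ct$), we follow~\cite{BR14}. An algorithm applies $H_\mathcal{D}(t)+\alpha(t)H_\mathcal{Q}(x)$ for a time $T$, where the driver $H_\mathcal{D}(t)$ is any input-independent Hamiltonian, $|\alpha(t)|\le1$, and
\[
H_\mathcal{Q}(x)=\sum_j\proj{j}\otimes h(x_j),\qquad \|h(0)\|,\|h(1)\|\le1 .
\]
Our lower bound holds for all Hermitian $h(0),h(1)$ of this kind. Our upper bound uses $h(b)=(-1)^b\operatorname{diag}(1,-1,0)$. Since the driver is unrestricted, an input-independent unitary takes arbitrarily little time.

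\begin{dfn}[Output conditions]
For $\bullet\in\{\dt,\ct\}$, each of the following is the infimum of the costs of algorithms that meet the stated condition on all $x\in\X$.
\begin{itemize}
\item $Q^\bullet_\eps(f)$: output $f(x)$ with probability at least $1-\eps$.
\item $Q^\bullet_{\eps,\delta}(g)$, for real-valued $g$: output $\hat g$ with $\Pr[|\hat g-g(x)|\ge\delta]\le\eps$.
\item $Q^\bullet_\eps(\rho,\sigma)$, for the Gram matrices of states $\ket{\rho_x}$ and $\ket{\sigma_x}$: apply a unitary $\cU_x$ with $\Re\bra{\sigma_x,0}\cU_x\ket{\rho_x,0}\ge\sqrt{1-\eps}$ (coherent conversion).
\end{itemize}
\end{dfn}

\subsection{Adversary methods}

The adversary bound for state conversion is $\advstar(\rho,\sigma)=\gamma_2(\rho-\sigma|\Delta)$. A function $f$ corresponds to the pair $(\allone,F)$ with $F_{x,y}=\delta_{f(x),f(y)}$. For real-valued functions we use the matrix of differences, in the spirit of~\cite{Bel15}.

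\begin{dfn}
For $g:\X\to\mathbb R$, let $\adv(g)=\frac12\gamma_2(D_g|\Delta)$, where $(D_g)_{x,y}=g(x)-g(y)$.
\end{dfn}

If $f$ is Boolean, then $(D_f)_{x,y}=2f(x)(\allone-F)_{x,y}$. Hence $\adv(f)=\advstar(\allone,F)$, which is the general adversary bound of $f$~\cite{LMRSS11}. It is at least $1$ when $f$ is not constant. We also write $\sigma^f$ for the Gram matrix of the states $f(x)\ket0$, so that $\advstar(\allone,\sigma^f)=2\adv(f)$.

\begin{dfn}[Composition with gap majority]
Let $f$ be Boolean, $\gamma\in(0,1)$ and $k\ge1$. For $x=(x^{(1)},\dots,x^{(k)})\in\X^k$, let $m(x)=\frac1k\sum_if(x^{(i)})$. The function $f_{\gamma,k}=\sgn m$ is defined on the inputs with $|m(x)|\ge\gamma$.
\end{dfn}

\begin{prop}\label{prop:comp}
We have $\adv(m)\le\adv(f)$ and $\adv(f_{\gamma,k})\le\adv(f)/\gamma$.
\end{prop}

\begin{proof}
For $m$, assign to bit $j$ of block $i$ the optimal vectors for $f$ on $x^{(i)}$, divided by $\sqrt k$. For $f'=f_{\gamma,k}$, we have $D_{f'}=D_m\circ N$ with
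\[
N_{x,y}=\frac{2\,(1-\delta_{f'(x),f'(y)})}{|m(x)|+|m(y)|}.
\]
This is the inner product of $\sqrt2\,e^{-t|m(x)|}\otimes\ket{f'(x)}$ and $\sqrt2\,e^{-t|m(y)|}\otimes\ket{-f'(y)}$ in $L^2(0,\infty)\otimes\mathbb C^2$. Both vectors have squared norm at most $1/\gamma$, so Lemma~\ref{lem:tensor} applies.
\end{proof}

\subsection{Spectral averaging}\label{sect:averaging}

Let $U$ be a unitary on a finite-dimensional space, $\ket e$ a unit vector, and $P=\proj e$. We consider the rank-one perturbations
\[
U_\beta=U(\bbone-P+e^{i\beta}P),\qquad\beta\in[0,2\pi).
\]
Let $\nu_\beta$ be the distribution of the eigenphase $\omega\in(-\pi,\pi]$ of $U_\beta$ in the state $\ket e$. All these perturbations can be applied at once by adding an integer counter, with increment operator $\mathsf{Inc}$:
\[
\bU=(U\otimes\bbone)\big[(\bbone-P)\otimes\bbone+P\otimes\mathsf{Inc}\big],\qquad
\ket{e_k}=\bU^k\ket{e,0}\quad(k\in\mathbb Z).
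\]
For a finite sum $\ket\xi=\sum_l\ket{\xi_l}\ket l$, write $\ket{\xi(\beta)}=\sum_le^{il\beta}\ket{\xi_l}$. This map sends $\bU$ to $U_\beta$, so that $\ket{e_k(\beta)}=U_\beta^k\ket e$.

\begin{lem}[Spectral averaging \cite{Ale87}]\label{lem:averaging}
The counter of $\ket{e_k}$ lies in $[1,k]$ if $k\ge1$, and in $[k,0]$ if $k\le0$. The vectors $\ket{e_k}$ are orthonormal, and $\int_0^{2\pi}\nu_\beta\,\frac{d\beta}{2\pi}$ is the uniform distribution on $(-\pi,\pi]$.
\end{lem}

\begin{proof}
The operator $\bU$ raises the counter by $0$ or $1$, and it always raises it on $\ket{e,0}$. Its inverse lowers the counter by $0$ or $1$. This gives the first claim. In particular $\braket{e_0}{e_k}=0$ for $k\ge1$, and orthonormality follows by unitarity. By Parseval's identity, the moments of the averaged measure are $\int\bra eU_\beta^k\ket e\frac{d\beta}{2\pi}=\braket{e_0}{e_k}=\delta_{k,0}$, which are those of the uniform distribution.
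\end{proof}

To \emph{measure the phase of the counter} of $\ket\xi$ is to sample $\beta$ with density $\frac1{2\pi}\|\xi(\beta)\|^2$. If the counter lies in $[-T,T]$, this is done by applying $\ket l\mapsto e^{il\vartheta}\ket l$ for a uniformly random $\vartheta$, and measuring in the Fourier basis modulo $2T+1$.

We will combine the vectors $\ket{e_k}$ using the window of Saram\"aki~\cite{Sar89}. The following estimate is proved in Appendix~\ref{sect:app}.

\begin{lem}\label{lem:window}
For any integer $T\ge1$ and $r\in(0,\pi)$, there is $p(z)=\sum_{k=-T}^Tc_kz^k$ with real coefficients such that $\sum_kc_k^2=1$ and
\[
\int_{r\le|\omega|\le\pi}|p(e^{i\omega})|^2\,\frac{d\omega}{2\pi}\le\Big(\frac{rT}{\sinh rT}\Big)^2 .
\]
\end{lem}

\section{Adversary lower bound for small errors}\label{sect:lower}

In this section we show that the adversary bound of $f$ limits the error exponent of $f_{\gamma,k}$ in both models.

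\begin{thm}\label{thm:lower}
Let $f$ be a nonconstant Boolean function, $k\ge2\gamma^{-4}\ln(1/\eps)$ and $\bullet\in\{\dt,\ct\}$. Then
\begin{align*}
Q^\bullet_\eps(f_{\gamma,k})&\ge(1-o(1))\,\frac{\adv(f)}{2\gamma}\ln\frac1\eps,\\
Q^\bullet_\eps(\allone,\sigma^{f_{\gamma,k}})&\ge(1-o(1))\,\frac{\adv(f)}{\gamma}\ln\frac1\eps,
\end{align*}
where $o(1)$ depends only on $\gamma$ and $\eps$, and vanishes as both tend to $0$.
\end{thm}

We use the adversary matrix to rotate a superposition of inputs, and continue the angle to complex values. Exponentiating an adversary matrix is an idea of the multiplicative adversary method~\cite{Spa08,LR13}. The analytic part of the argument is the following relative of the bounds in~\cite{EY07}, proved in Appendix~\ref{sect:app}.

\begin{lem}\label{lem:sign}
Let $q$ be a real trigonometric polynomial and $\tau\ge0$. Suppose that $|q(\theta_0+i\theta_1)|\le\exp(\tau(e^{|\theta_1|}-1))$ for all real $\theta_0,\theta_1$, and that $|q(\theta)-\sgn\sin\theta|\le\eta$ for all real $\theta$ with $|\sin\theta|\ge\gamma$. Then $\tau\ge(1-o(1))\gamma^{-1}\ln(1/\eta)$, where $o(1)$ depends only on $\gamma$ and $\eta$, and vanishes as both tend to $0$.
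\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A=\adv(f)$, and let $\Gamma$ be optimal for $\gamma_2(\allone-F|\Delta)$. One of the two off-diagonal blocks of $\Gamma\circ(\allone-F)$ has norm $A$. Taking its adjoint if necessary, we obtain a matrix $B$ with rows in $f^{-1}(1)$ and columns in $f^{-1}(-1)$, such that $\|B\|=A$ and $\|B\circ\Delta_j\|\le1$ for all $j$. Let $\ket{\mu_\pm}$ be unit vectors with $B\ket{\mu_-}=A\ket{\mu_+}$ and $B^*\ket{\mu_+}=A\ket{\mu_-}$, and define
\[
K=\frac i{2A}\begin{pmatrix}0&B\\-B^*&0\end{pmatrix},\qquad
\ket{\mu_\theta}=\cos\big(\tfrac\pi4-\tfrac\theta2\big)\ket{\mu_+}+\sin\big(\tfrac\pi4-\tfrac\theta2\big)\ket{\mu_-}.
\]
Then $K$ is Hermitian, $\|K\|=\frac12$, and $\ket{\mu_\theta}=e^{-i\theta K}\ket{\mu_0}$. For real $\theta$, measuring $\ket{\mu_\theta}$ gives an input on which $f$ has mean $\sin\theta$.

Let $S_j$ be the diagonal matrix with entries $(-1)^{x_j}$, and $S_j(\theta)=e^{i\theta K}S_je^{-i\theta K}$. We have $\|[K,S_j]\|=2\|K\circ\Delta_j\|\le1/A$, and taking a further commutator with $K$ does not increase the norm. Expanding in nested commutators, we obtain for $\theta=\theta_0+i\theta_1$
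\begin{equation}\label{eq:kappa}
\|S_j(\theta)-S_j(\theta_0)\|\le\kappa,\qquad\text{where }\kappa=\frac{e^{|\theta_1|}-1}{A}.
\end{equation}

Consider an algorithm of cost $T$ for $f_{\gamma,k}$, and let $q(\theta)$ be its expected output when the $k$ blocks are sampled independently from $\ket{\mu_\theta}$. This is a polynomial in $\sin\theta$. To bound it at complex angles, we store the input in $k$ additional registers and set
\[
\cU=\sum_{x\in\X^k}\proj x\otimes\cU_x,\qquad
\cU(\theta)=e^{i\theta\mathbf K}\,\cU\,e^{-i\theta\mathbf K},\qquad
\ket\Omega=\ket{\mu_0}^{\otimes k}\ket0,
\]
where $\mathbf K$ is the sum of the $k$ copies of $K$. If $Z_{\rm out}$ is the output observable, then
\[
q(\theta)=\bra\Omega\,\cU(\bar\theta)^*Z_{\rm out}\,\cU(\theta)\ket\Omega .
\]
Indeed, both sides are entire and they agree for real $\theta$.

In either model the oracle is block diagonal in the queried position. For bit $j$ of a given block it acts as $h_0+h_1\otimes S_j$ with $\|h_1\|\le1$. The operator $\cU(\theta)$ is thus the evolution obtained by replacing each $S_j$ with $S_j(\theta)$. By~\eqref{eq:kappa}, the modified oracle is within $\kappa$ of a Hermitian operator in continuous time, and within $\kappa$ of a unitary in discrete time. In both cases $\|\cU(\theta)\|\le e^{\kappa T}$, and therefore $|q(\theta)|\le e^{2\kappa T}$.

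Now let $\theta$ be real with $|\sin\theta|\ge\gamma+\gamma^2$. By Hoeffding's inequality, the sampled input satisfies $m(x)\sgn\sin\theta\ge\gamma$ except with probability $e^{-k\gamma^4/2}\le\eps$. Hence $|q(\theta)-\sgn\sin\theta|\le4\eps$. The first bound follows from Lemma~\ref{lem:sign} with $\tau=2T/A$, $\eta=4\eps$, and $\gamma+\gamma^2$ in place of $\gamma$.

For the second bound, let $q(\theta)$ be the expectation of $\Re\bra0\cU_x\ket0$, which is again within $4\eps$ of $\sgn\sin\theta$ on the same set. Now $q(\theta)=\frac12\bra\Omega\big(\cU(\theta)+\cU(\bar\theta)^*\big)\ket\Omega$, so the lemma applies with $\tau=T/A$.
\end{proof}

\section{Gapped quantum query algorithm}\label{sect:algo}

In this section we construct the algorithm \textbf{GapEstimate} and prove our main result.

\begin{thm}\label{thm:main}
Let $G,\delta>0$ and $\eps\in(0,1)$. For any $g:\X\to[-G,G]$,
\[
Q^\ct_{\eps,\delta}(g)\le\frac{\adv(g)}\delta\,s_\eps,\qquad
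Q^\dt_{\eps,\delta}(g)\le\Big\lceil\frac{\adv(g)+G+\delta}\delta\,s_\eps\Big\rceil .
\]
In particular, any Boolean function $f$ satisfies
\[
Q^\ct_\eps(f)\le\adv(f)\,s_\eps,\qquad Q^\dt_\eps(f)\le\lceil(\adv(f)+2)\,s_\eps\rceil .
\]
\end{thm}

\paragraph*{Description of GapEstimate}
To cover both models at once, we take as oracle an arbitrary family of reflections $R_x$. A query applies $R_x$ to one register, possibly under the control of another. We also write $R_x$ for its tensor product with an identity. A \emph{witness of size $L$} for $g$ is a family of vectors such that, for all $x,y$,
\begin{equation}\label{eq:witness}
\bra{u_x}(R_x-R_y)\ket{v_y}=g(x)-g(y),\qquad\|u_x\|^2,\|v_y\|^2\le L .
\end{equation}
Given a witness, we set $\ket{a_x}=iR_x\ket{u_x}$ and
\[
\ket{w_x}=\frac{\ket{a_x}+\ket{v_x}}2\oplus R_x\frac{\ket{a_x}-\ket{v_x}}2 ,
\]
with $R_x$ acting on both summands. We add one more dimension, spanned by a unit vector $\ket b$ on which $R_x$ acts as the identity, and define
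\[
\ket{\psi_x}=\frac1{\sqrt{2G}}\ket{w_x}+\frac{1+ig(x)/G}2\ket b .
\]
We show below that there is an input-independent unitary $C$ such that the walk $V_x=CR_x$ satisfies
\begin{equation}\label{eq:walk}
(\bbone-V_x)\ket{\psi_x}=\ket b\qquad\text{for all }x\in\X .
\end{equation}
Up to this point the construction is a variant of that of~\cite{BY23}.

The walk $V_x$ may have eigenvalues arbitrarily close to $1$. We open a gap by coupling it to its inverse through an extra qubit:
\[
U_x=(e^{irX}\otimes\bbone)\big(\proj0\otimes V_x+\proj1\otimes V_x^{-1}\big),
\qquad r=\arctan\frac\delta{L+G}.
\]
Let $U_{x,\beta}$ and $\bU_x$ be the operators of Subsection~\ref{sect:averaging} for $U=U_x$ and $\ket e=\ket0\ket b$.

\medskip
\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\textbf{GapEstimate}$(g,\delta,T)$
\begin{description}
\item[1] Prepare $\ket{\Psi_x}=\sum_{k=-T}^Tc_k\bU_x^k\ket{e,0}$, with $c_k$ given by Lemma~\ref{lem:window}.
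\item[2] Measure the phase $\beta$ of the counter.
\item[3] Output $\hat g=-G\cot(\beta/2)$.
\end{description}
\end{minipage}}
\end{center}
\medskip

The idea is that the window concentrates $\ket{\Psi_x}$ on eigenphases in $(-r,r)$. The perturbation $\beta$ can create such an eigenphase only if it encodes a good estimate of $g(x)$. A wrong answer therefore comes only from the tails of the window.

The analysis relies on the following properties. Let $\Pi_\phi$ be the projector onto the eigenspace of $V_x$ with eigenvalue $e^{i\phi}$, where $\phi\in(-\pi,\pi]$, and let $\pi_\phi=\|\Pi_\phi\ket b\|^2$.

\begin{prop}\label{prop:all}
For all $x,y\in\X$, the following hold.
\begin{description}
\item[1] $\|w_x\|^2\le L$ and $\bra{w_x}(\bbone-R_xR_y)\ket{w_y}=i\big(g(y)-g(x)\big)$.
\item[2] A unitary $C$ satisfying~\eqref{eq:walk} exists.
\item[3] $\pi_0=0$, $\ \displaystyle\sum_{\phi\ne0}\pi_\phi\cot\frac\phi2=\frac{g(x)}G$, \ and $\ \displaystyle\sum_{\phi\ne0}\frac{\pi_\phi}{1-\cos\phi}\le\frac{L+G}G$.
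\item[4] $U_x$ has no eigenphase in $(-r,r)$.
\item[5] If $U_{x,\beta}$ has an eigenphase in $(-r,r)$, then $\beta\ne0$ and $|-G\cot(\beta/2)-g(x)|<\delta$.
\item[6] The state $\ket{\Psi_x}$ can be prepared exactly with $T$ queries.
\end{description}
\end{prop}

\begin{proof}
\textbf{1)} The bound on the norm is the parallelogram identity. For two families of vectors, let $M(a,v)$ be the matrix with entries $\bra{a_x}(\bbone-R_xR_y)\ket{v_y}$. Since $R_x(\bbone-R_xR_y)=R_x-R_y$, Equation~\eqref{eq:witness} gives
\[
M(a,v)_{x,y}=i\big(g(y)-g(x)\big).
\]
This matrix is Hermitian, so it also equals $M(v,a)=M(a,v)^*$. Moreover, we have $R_x(\bbone-R_xR_y)R_y=-(\bbone-R_xR_y)$. Therefore
\[
M(w,w)=M\big(\tfrac{a+v}2,\tfrac{a+v}2\big)-M\big(\tfrac{a-v}2,\tfrac{a-v}2\big)
=\tfrac12\big(M(a,v)+M(v,a)\big)=M(a,v).
\]

\textbf{2)} We need $C$ to map $R_x\ket{\psi_x}$ to $\ket{\psi_x}-\ket b$ for all $x$. Such a unitary exists if the two families have the same Gram matrix. By Item~\textbf{1},
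\begin{align*}
\braket{\psi_x-b}{\psi_y-b}-\bra{\psi_x}R_xR_y\ket{\psi_y}
&=\bra{\psi_x}(\bbone-R_xR_y)\ket{\psi_y}+1-\braket{\psi_x}b-\braket b{\psi_y}\\
&=\frac{i(g(y)-g(x))}{2G}-\frac{i(g(y)-g(x))}{2G}=0 .
\end{align*}

\textbf{3)} Equation~\eqref{eq:walk} gives $\Pi_\phi\ket b=(1-e^{i\phi})\Pi_\phi\ket{\psi_x}$, so $\pi_0=0$. Using the identity
\begin{equation}\label{eq:cot}
\frac1{1-e^{i\phi}}=\frac12+\frac i2\cot\frac\phi2,
\end{equation}
we obtain
\[
\frac{1+ig(x)/G}2=\braket b{\psi_x}=\sum_{\phi\ne0}\frac{\pi_\phi}{1-e^{i\phi}}
=\frac12+\frac i2\sum_{\phi\ne0}\pi_\phi\cot\frac\phi2 .
\]
Similarly,
\[
\sum_{\phi\ne0}\frac{\pi_\phi}{1-\cos\phi}=2\sum_{\phi\ne0}\|\Pi_\phi\psi_x\|^2\le2\|\psi_x\|^2\le\frac LG+1 .
\]

\textbf{4)} On the eigenspace of $V_x$ with eigenphase $\phi$, the operator $U_x$ acts on the extra qubit as
\[
u_\phi=e^{irX}\operatorname{diag}(e^{i\phi},e^{-i\phi}).
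\]
This matrix has determinant $1$ and trace $2\cos r\cos\phi$. Its eigenphases $\pm\omega$ thus satisfy $\cos\omega=\cos r\cos\phi\le\cos r$.

\medskip
\textbf{5)} Suppose that $U_{x,\beta}\ket\chi=z\ket\chi$, where $\ket\chi\ne0$, $z=e^{i\omega}$ and $|\omega|<r$. This can be rewritten as
\[
(\bbone-zU_x^{-1})\ket\chi=(1-e^{i\beta})\braket e\chi\,\ket e .
\]
By Item~\textbf{4}, the operator on the left is invertible. Hence $\beta\ne0$, $\braket e\chi\ne0$, and
\begin{equation}\label{eq:secular}
\frac1{1-e^{i\beta}}=\bra e(\bbone-zU_x^{-1})^{-1}\ket e=\sum_{\phi\ne0}\pi_\phi\bra0(\bbone-zu_\phi^{-1})^{-1}\ket0 .
\end{equation}
Since $u_\phi+u_\phi^{-1}=2\cos r\cos\phi\cdot\bbone$, we have
\[
(\bbone-zu_\phi^{-1})(\bbone-zu_\phi)=2z(\cos\omega-\cos r\cos\phi)\,\bbone .
\]
Together with $\bra0u_\phi\ket0=e^{i\phi}\cos r$, this yields
\[
\bra0(\bbone-zu_\phi^{-1})^{-1}\ket0=\frac12-\frac i2\,n_\phi(\omega),\qquad
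n_\phi(\omega)=\frac{\sin\omega+\cos r\sin\phi}{\cos\omega-\cos r\cos\phi}.
\]
By~\eqref{eq:cot}, Equation~\eqref{eq:secular} then becomes
\[
-\cot\frac\beta2=\sum_{\phi\ne0}\pi_\phi\,n_\phi(\omega).
\]
For $\phi\ne0$, the denominator of $n_\phi$ is positive on $[-r,r]$, and direct computation gives
\[
n_\phi'(\omega)=\frac{1-\cos r\cos(\omega+\phi)}{(\cos\omega-\cos r\cos\phi)^2}>0,\qquad
n_\phi(\pm r)=\cot\frac\phi2\pm\frac{\tan r}{1-\cos\phi}.
\]
So $n_\phi(\omega)$ lies strictly between these two endpoint values. Summing over $\phi$ and using Item~\textbf{3}, we conclude that
\[
\Big|-G\cot\frac\beta2-g(x)\Big|<(L+G)\tan r=\delta .
\]

\textbf{6)} Write $\ket{e_k}=\bU_x^k\ket{e,0}$, and note that $\ket{e_0}$ does not depend on $x$. We add a direction qubit with basis $\ket\pm$, and one further orthogonal state $\ket\star$. A \emph{step} applies $\bU_x$ in direction $+$, $\bU_x^{-1}$ in direction $-$, and the identity on $\ket\star$. Both $V_x=CR_x$ and $V_x^{-1}=R_xC^{-1}$ contain a single factor $R_x$, so a step costs one query.

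We start in $\ket\star$ and run rounds $k=T,T-1,\dots,1$, in such a way that the state before round $k$ is
\[
\sum_{l=k+1}^T\big(c_l\ket+\ket{e_{l-k}}+c_{-l}\ket-\ket{e_{k-l}}\big)+\Big(\sum_{|l|\le k}c_l^2\Big)^{1/2}\ket\star .
\]
Let $\ket{\zeta_k}=(c_k\ket++c_{-k}\ket-)\ket{e_0}$. Round $k$ first applies an input-independent rotation in the span of $\ket\star$ and $\ket{\zeta_k}$, which replaces the last term by $\ket{\zeta_k}+(\sum_{|l|<k}c_l^2)^{1/2}\ket\star$. The other terms are orthogonal to this span by Lemma~\ref{lem:averaging}, so they are unchanged. The round then applies one step, which produces the displayed state for $k-1$.

After the last round, we move the remaining amplitude from $\ket\star$ to $\ket-\ket{e_0}$ in the same way. This gives
\[
\ket+\sum_{l\ge1}c_l\ket{e_l}+\ket-\sum_{l\le0}c_l\ket{e_l}.
\]
By Lemma~\ref{lem:averaging}, the direction is $+$ exactly when the counter is positive. It can therefore be erased without a query, leaving $\ket{\Psi_x}$. The counter stays in $[-T,T]$ throughout, so a finite register suffices.
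\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the error of \textbf{GapEstimate} for an arbitrary witness of size $L$. Fix $x$, and let $\mathcal B$ be the set of outcomes $\beta$ for which $|\hat g-g(x)|\ge\delta$. Since $\ket{\Psi_x(\beta)}=p(U_{x,\beta})\ket e$, we have
\[
\Pr[\beta\in\mathcal B]=\int_{\mathcal B}\frac{d\beta}{2\pi}\int|p(e^{i\omega})|^2\,d\nu_\beta(\omega).
\]
By Item~\textbf{5}, the measure $\nu_\beta$ has no mass in $(-r,r)$ when $\beta\in\mathcal B$. We may thus restrict the inner integral to $|\omega|\ge r$, and then extend the outer one to all $\beta$. Lemmas~\ref{lem:averaging} and~\ref{lem:window} give
\[
\Pr[\beta\in\mathcal B]\le\int_{r\le|\omega|\le\pi}|p(e^{i\omega})|^2\,\frac{d\omega}{2\pi}\le\Big(\frac{rT}{\sinh rT}\Big)^2 .
\]
This is at most $\eps$ as soon as $rT\ge s_\eps$. Using Item~\textbf{6} and $\arctan t\ge t/(1+t)$ for $t\ge0$, we see that
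\begin{equation}\label{eq:count}
T=\Big\lceil\frac{L+G+\delta}\delta\,s_\eps\Big\rceil
\end{equation}
queries to $R_x$ are enough.

In the discrete-time model, we take $R_x=\sum_j(-1)^{x_j}\proj j$. Let $\ket{u_{x,j}},\ket{v_{x,j}}$ be optimal vectors for $\gamma_2(D_g|\Delta)=2\adv(g)$, and set
\[
\ket{u_x}=\frac1{\sqrt2}\sum_j(-1)^{x_j}\ket j\ket{u_{x,j}},\qquad
\ket{v_x}=\frac1{\sqrt2}\sum_j\ket j\ket{v_{x,j}} .
\]
Then $\bra{u_x}(R_x-R_y)\ket{v_y}=\sum_{j:x_j\ne y_j}\braket{u_{x,j}}{v_{y,j}}=g(x)-g(y)$. This is a witness of size $\adv(g)$, and~\eqref{eq:count} is the claimed bound.

In the continuous-time model, fix $t\in(0,\pi/2)$ and consider the reflections
\[
R_x'=(X\otimes\bbone)\,e^{-itZ\otimes R_x}=\cos t\;X\otimes\bbone-\sin t\;Y\otimes R_x .
\]
One query to $R'_x$ uses the Hamiltonian oracle for a time $t$, and the third level of $h$ provides the control. Let $\ket\chi$ be a unit vector with $Y\ket\chi=-\ket\chi$. The vectors $\ket\chi\ket{u_x}/\sqrt{\sin t}$ and $\ket\chi\ket{v_x}/\sqrt{\sin t}$ form a witness of size $\adv(g)/\sin t$ for $R_x'$. By~\eqref{eq:count},
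\[
Q^\ct_{\eps,\delta}(g)\le t\,\Big\lceil\frac{\adv(g)/\sin t+G+\delta}\delta\,s_\eps\Big\rceil ,
\]
and the right-hand side tends to $\adv(g)s_\eps/\delta$ as $t\to0$.

Finally, for a Boolean function we take $G=\delta=1$ and output the sign of $\hat g$.
\end{proof}

Together, the two theorems determine the optimal constant.

\begin{cor}\label{cor:sharp}
Let $\bullet\in\{\dt,\ct\}$. For every nonconstant Boolean function $f$ and $k\ge2\gamma^{-4}\ln(1/\eps)$,
\[
Q^\bullet_\eps(f_{\gamma,k})=(1+o(1))\,\frac{\adv(f)}{2\gamma}\ln\frac1\eps\qquad(\gamma,\eps\to0).
\]
Moreover, with the supremum taken over all partial Boolean functions,
\[
\sup\big\{Q^\bullet_\eps(f):\adv(f)\le A\big\}=\big(\tfrac12+o(1)\big)A\ln\frac1\eps\qquad(A\to\infty,\ \eps\to0).
\]
\end{cor}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:comp}. The first lower bound is Theorem~\ref{thm:lower}. For the second, apply it with $\gamma=1/A$ to the function $(-1)^{x_1}$, whose adversary bound is $1$.
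\end{proof}

The continuous-time bound for estimation has the optimal constant as well, since estimating $m$ within $\gamma$ computes $f_{\gamma,k}$ and $\adv(m)\le\adv(f)$.

We now return to the coherent setting of~\eqref{eq:BR}. Larger output sets are handled by the standard reduction to the Bernstein--Vazirani algorithm~\cite{BV97}, as in~\cite{BJ26}.

\begin{cor}\label{cor:coherent}
For any Boolean function $f$,
\[
Q^\ct_\eps(\allone,\sigma^f)\le\advstar(\allone,\sigma^f)\,s_{\eps/4},
\]
and the leading constant is optimal. For any function $f$ with arbitrary output set and Gram matrix $F$,
\[
Q^\ct_\eps(\allone,F)\le2\advstar(\allone,F)\,s_{\eps/4}.
\]
\end{cor}

\begin{proof}
Let $f$ be Boolean, and run the algorithm with error $\eps/4$. The sign of $\hat g$ is a two-outcome measurement of the counter, which we implement unitarily with an ancilla. We multiply the state by this sign and run the computation backwards. This doubles the cost, since the oracles $R'_x$ are their own inverses. The final state has a real overlap of at least $1-\eps/2\ge\sqrt{1-\eps}$ with $f(x)\ket0$. As $\advstar(\allone,\sigma^f)=2\adv(f)$, the first bound follows. Its optimality is the second part of Theorem~\ref{thm:lower}, combined with Proposition~\ref{prop:comp}.

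In general, encode the outputs as bit strings and let $f_z(x)=(-1)^{z\cdot f(x)}$. We have $D_{f_z}=(\allone-F)\circ D_{f_z}$, and $f_z(x)-f_z(y)$ is the inner product of $(f_z(x),1)$ and $(1,-f_z(y))$. Lemma~\ref{lem:tensor} then gives $\adv(f_z)\le\advstar(\allone,F)$ for every $z$. We run the previous procedure for $f_z$ with this common bound, controlled by a uniform superposition over $z$, and apply a Hadamard transform to $z$. The overlap of the result with $\ket{f(x),0}$ is the average over $z$ of the previous overlaps, so it is at least $1-\eps/2$.
\end{proof}

The algorithm also applies to any finite input alphabet. Take the oracle $O_x$ of~\cite{BR14}, which exchanges $\ket{j,\bar0}$ and $\ket{j,x_j}$ for a blank symbol $\bar0$, and let $\ket{c^\pm}=(\ket{\bar0}\pm\ket c)/\sqrt2$ for each letter $c$. We have $O_x\ket{j,x_j^\pm}=\pm\ket{j,x_j^\pm}$ and $\braket{x_j^-}{y_j^+}=\frac12(1-\delta_{x_j,y_j})$. Hence the vectors $-\sum_j\ket{j,x_j^-}\ket{u_{x,j}}$ and $\sum_j\ket{j,x_j^+}\ket{v_{x,j}}$ form a witness of size $2\adv(g)$, and~\eqref{eq:count} holds with $L=2\adv(g)$. We leave open the optimal constants for larger input alphabets and output sets, as well as the second-order term in Corollary~\ref{cor:sharp}.

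\begin{thebibliography}{LMRSS11}\small

\bibitem[ADS$^+$26]{ADS26} D.~An, D.~Dong, C.~Shao, Y.~Zhang and C.~Zhao. Transducer-based linear combination of unitaries: theory and applications. arXiv:2609.40073, 2026.

\bibitem[Ale87]{Ale87} A.~B. Aleksandrov. Multiplicity of boundary values of inner functions. \emph{Izv. Akad. Nauk Armyan. SSR Ser. Mat.} 22, 1987.

\bibitem[Amb02]{Amb02} A.~Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.} 64, 2002.

\bibitem[BCWZ99]{BCWZ99} H.~Buhrman, R.~Cleve, R.~de Wolf and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. \emph{FOCS}, 1999.

\bibitem[BE26]{BE26} S.~Ben-David and M.~H. Ebtehaj. Distributional quantum query complexity. arXiv:2610.06835, 2026.

\bibitem[Bel15]{Bel15} A.~Belovs. Variations on quantum adversary. arXiv:1504.06943, 2015.

\bibitem[BJ26]{BJ26} A.~Belovs and S.~Jeffery. Space-efficient quantum error reduction without log factors. \emph{Quantum}, 2026. arXiv:2502.09249.

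\bibitem[BJY24]{BJY24} A.~Belovs, S.~Jeffery and D.~Yolcu. Taming quantum time complexity. \emph{Quantum} 8, 2024. arXiv:2311.15873.

\bibitem[BMPW24]{BMPW24} D.~W. Berry, D.~Motlagh, G.~Pantaleoni and N.~Wiebe. Doubling the efficiency of Hamiltonian simulation via generalized quantum signal processing. \emph{Phys. Rev. A} 110, 2024.

\bibitem[BR14]{BR14} M.~Brandeho and J.~Roland. A universal adiabatic quantum query algorithm. arXiv:1409.3558, 2014.

\bibitem[BV97]{BV97} E.~Bernstein and U.~Vazirani. Quantum complexity theory. \emph{SIAM J. Comput.} 26, 1997.

\bibitem[BY23]{BY23} A.~Belovs and D.~Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003, 2023.

\bibitem[CGWZ26]{CGWZ26} B.~Chen, M.~Gao, X.~Wang and S.~Zhou. Time-dependent Hamiltonian simulation with optimal query complexity. arXiv:2608.06094, 2026.

\bibitem[Cla72]{Cla72} D.~N. Clark. One dimensional perturbations of restricted shifts. \emph{J. Anal. Math.} 25, 1972.

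\bibitem[EY07]{EY07} A.~Eremenko and P.~Yuditskii. Uniform approximation of $\sgn x$ by polynomials and entire functions. \emph{J. Anal. Math.} 101, 2007.

\bibitem[HL\v S07]{HLS07} P.~H\o yer, T.~Lee and R.~\v Spalek. Negative weights make adversaries stronger. \emph{STOC}, 2007.

\bibitem[IH09]{IH09} H.~Imai and M.~Hayashi. Fourier analytic approach to phase estimation in quantum systems. \emph{New J. Phys.} 11, 2009.

\bibitem[LMR$^+$11]{LMRSS11} T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v Spalek and M.~Szegedy. Quantum query complexity of state conversion. \emph{FOCS}, 2011. arXiv:1011.3020.

\bibitem[LR13]{LR13} T.~Lee and J.~Roland. A strong direct product theorem for quantum query complexity. \emph{Comput. Complexity} 22, 2013.

\bibitem[Mey96]{Mey96} D.~A. Meyer. From quantum cellular automata to quantum lattice gases. \emph{J. Stat. Phys.} 85, 1996.

\bibitem[Rei09]{Rei09} B.~W. Reichardt. Span programs and quantum query complexity: the general adversary bound is nearly tight for every Boolean function. arXiv:0904.2759, 2009.

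\bibitem[Rei11]{Rei11} B.~W. Reichardt. Reflections for quantum query algorithms. \emph{SODA}, 2011. arXiv:1005.1601.

\bibitem[R\v S12]{RS12} B.~W. Reichardt and R.~\v Spalek. Span-program-based quantum algorithm for evaluating formulas. \emph{Theory Comput.} 8, 2012. arXiv:0710.2630.

\bibitem[Sar89]{Sar89} T.~Saram\"aki. A class of window functions with nearly minimum sidelobe energy for designing FIR filters. \emph{ISCAS}, 1989.

\bibitem[\v Spa08]{Spa08} R.~\v Spalek. The multiplicative quantum adversary. \emph{CCC}, 2008. arXiv:quant-ph/0703237.

\end{thebibliography}

\appendix

\section{Appendix: Two lemmas on trigonometric polynomials}\label{sect:app}

We write $\mathsf T_d$ and $\mathsf U_d$ for the Chebyshev polynomials of the first and second kind.

\paragraph*{Proof of Lemma~\ref{lem:window}}
Let $N=2T+1$, $c=\cos(r/2)$, and
\[
p_0(\omega)=\mathsf U_{2T}\big(\cos(\omega/2)/c\big).
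\]
Since $\mathsf U_{2T}$ is even, $p_0$ is a real polynomial of degree $T$ in $\cos\omega$. We take $p(e^{i\omega})=p_0(\omega)/\|p_0\|$, where $\|p_0\|^2=\int_{-\pi}^\pi p_0^2\,\frac{d\omega}{2\pi}$.

For $r\le\omega\le\pi$, substitute $\cos(\omega/2)=c\cos\phi$ with $\phi\in[0,\pi/2]$. Then $\sin(\omega/2)\ge c\sin\phi$, so that $d\omega/d\phi\le2$. Hence
\[
\int_{r\le|\omega|\le\pi}p_0^2\,\frac{d\omega}{2\pi}\le\frac2\pi\int_0^{\pi/2}\frac{\sin^2N\phi}{\sin^2\phi}\,d\phi=N .
\]
On the other hand, the Cauchy--Schwarz inequality gives $\|p_0\|^2\ge p_0(0)^2/N$. The integral in the lemma is therefore at most $(N/p_0(0))^2$.

Write $1/c=\cosh u$, where $u=\int_0^{r/2}\sec t\,dt\ge r/2$. We have
\begin{align*}
\frac{p_0(0)}N=\frac1N\sum_{k=-T}^T\cosh(2ku)
&\ge\frac1N\sum_{k=-T}^T\cosh(kr)\\
&\ge\frac1{2T}\Big(\sum_{k=-T}^T\cosh(kr)-\cosh(Tr)\Big)\\
&\ge\frac1{2T}\int_{-T}^T\cosh(tr)\,dt=\frac{\sinh rT}{rT}.
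\end{align*}
The second inequality holds because removing a largest term cannot increase an average. The third holds because the trapezoidal rule overestimates the integral of a convex function.\hfill$\blacksquare$

\paragraph*{Proof of Lemma~\ref{lem:sign}}
Replacing $q(\theta)$ by $(q(\theta)-q(-\theta))/2$ preserves the hypotheses, so we may assume that $q$ is odd. Let $a=\arcsin\gamma$, $t=\sqrt a$ and $\ell=\ln(1/\eta)$. We may assume that $\eta\le1/4$ and $a<\pi/4$.

We first truncate $q$. Shifting the contour of integration by $\pm it$ shows that its $l$-th Fourier coefficient has modulus at most $\exp(\tau(e^t-1)-|l|t)$. The terms with $|l|>d$ thus contribute at most $\frac2t\exp(\tau(e^t-1)-dt)$ on the real line. This is at most $\eta$ for
\begin{equation}\label{eq:degree}
d=\Big\lceil\tau\,\frac{e^t-1}t+\frac{\ell+\ln(2/t)}t\Big\rceil=(1+o(1))\,\tau+o(\ell/\gamma).
\end{equation}
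The truncation $\tilde q$ is odd, has degree at most $d$, and satisfies $|\tilde q-1|\le2\eta$ on $[a,\pi-a]$.

Next, let $M=\lceil\ell\rceil$, $a'=a(1+1/M)$, and
\[
D(\theta)=\tilde q(\theta+a/M)-\tilde q(\theta-a/M).
\]
The function $D$ is even, so it is a polynomial of degree at most $d$ in $\cos\theta$. It is bounded by $4\eta$ whenever $|\cos\theta|\le\cos a'$. By the extremal growth property of Chebyshev polynomials, for all real $\theta$,
\[
|D(\theta)|\le4\eta\,\mathsf T_d(1/\cos a')\le4\eta\,e^{d\tan a'} .
\]
The difference $\tilde q(a)-\tilde q(-a)\ge2-4\eta\ge1$ is a telescoping sum of $M$ values of $D$. Therefore $1\le4M\eta\,e^{d\tan a'}$, that is,
\[
d\ge\frac{\ell-\ln(4M)}{\tan a'}=(1-o(1))\,\frac\ell\gamma .
\]
Comparing with~\eqref{eq:degree} gives $\tau\ge(1-o(1))\,\ell/\gamma$.\hfill$\blacksquare$

\end{document}
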